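\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title{Quantitative twisted patterns by pigeonholing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the uniform Furstenberg--S\'ark\"ozy theorem of Bulinski and Fish, and of its consequences for unipotent orbits, characteristic polynomials and quadratic forms on large difference sets. The original argument runs a measure increment through ergodic components and uses Hua's bound on exponential sums. We instead apply the pigeonhole principle once, to a single spectral measure, and treat rational and irrational frequencies together by one differencing lemma, which is proved in full. No ergodic theorem is used and the action need not be ergodic. The result for trace zero matrices extends from companion matrices to all primitive matrices.
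\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper goes back to a theorem of Magyar on the distances realised by a large set of lattice points. For $E\subset\bZ^r$, write
\[
d^*(E)=\lim_{N\to\infty}\max_{x\in\bZ^r}\frac{|E\cap(x+[0,N)^r)|}{N^r}
\]
for the upper Banach density.

\begin{thm}[Magyar \cite{Magyar}]
Given $r\geq5$ and $\epsilon>0$, there is a positive integer $k$ such that, whenever $E\subset\bZ^r$ has $d^*(E)>\epsilon$, every sufficiently large multiple of $k$ is the squared distance between two points of $E$.
\end{thm}

Bj\"orklund and Fish \cite{BjF} and Bj\"orklund and Bulinski \cite{BjB} found analogues for certain indefinite quadratic forms and other polynomials. Their proofs rest on work of Benoist and Quint on random walks, and give a $k$ that depends on the set $E$. Answering a question from \cite{Fish}, Bulinski and Fish showed that $k$ can be controlled by the density alone.

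\begin{thm}[\cite{BF}]\label{thm:forms}
Let $F(x,y,z)$ be $xy-z^2$ or $x^2-y^2-z^2$. For each $\epsilon>0$ there is a positive integer $k$ such that $k\bZ\subset F(E-E)$ whenever $E\subset\bZ^3$ has $d^*(E)>\epsilon$.
\end{thm}

\begin{thm}[Polynomial Bogolyubov theorem \cite{BF}]\label{thm:bog}
Let $R\in\bZ[n]$ have degree at least $2$ and $R(0)=0$, and let $\epsilon>0$. There is a $k_0$ such that every $E\subset\bZ^2$ with $d^*(E)>\epsilon$ satisfies
\[
k\bZ\subset\{x+R(y) \mid (x,y)\in E-E\}
\]
for some positive integer $k\leq k_0$.
\end{thm}

Behind these statements are the three main theorems of \cite{BF}, which appear below, slightly strengthened, as Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. Our purpose is to give a simpler proof of all five results.

By a \emph{system} we mean a measure preserving action $T:\bZ^r\curvearrowright(X,\mu)$ on a probability space. It is never assumed to be ergodic. Statements about systems are turned into statements about sets by Furstenberg's correspondence principle \cite{Fur}: for every $E\subset\bZ^r$ there are a system and a set $B\subset X$ with $\mu(B)=d^*(E)$ such that
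\begin{equation}\label{eq:corr}
\mu(B\cap T^vB)>0\quad\Longrightarrow\quad v\in E-E.
\end{equation}

\subsection{Recurrence along orbits}

The definitions in this subsection are taken from \cite{BF}.

\begin{mydef}
A linear action $\Gamma\curvearrowright\bZ^r$ has \emph{uniformly virtually recurrent orbits across} $A\subset\bZ^r$ if to each $\epsilon>0$ there corresponds a $k_0$ with the following property. For every system and every $B$ with $\mu(B)>\epsilon$ there is a positive integer $k\leq k_0$ such that each $v\in A$ satisfies $\mu(B\cap T^{k\gamma v}B)>0$ for some $\gamma\in\Gamma$.
\end{mydef}

Let $\mathfrak{sl}_d(\bZ)\cong\bZ^{d^2-1}$ be the group of $d\times d$ integer matrices of trace zero. A matrix is \emph{primitive} if its entries have greatest common divisor $1$.

\begin{mainthm}\label{thm:A}
For $d\geq2$, the conjugation action of $\SL_d(\bZ)$ on $\mathfrak{sl}_d(\bZ)$ has uniformly virtually recurrent orbits across the set of primitive matrices.
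\end{mainthm}

In \cite{BF} this is proved across the companion matrices of trace zero, which are primitive because they have an entry equal to $1$. That case already gives uniform control of characteristic polynomials. Indeed, for $Y\in\mathfrak{sl}_d(\bZ)$ take $v$ to be the companion matrix of the characteristic polynomial of $(k_0!/k)Y$. Then the return time $k\gamma v\gamma^{-1}$ has the same characteristic polynomial as $k_0!\,Y$.

\begin{remark}
Theorem~\ref{thm:A} fails across the whole of $\mathfrak{sl}_d(\bZ)\cong\bZ^r$ (compare \cite[Example 1.2]{CS}). Given $k_0$, put $M=k_0!$ and let $\bZ^r$ act by translation on $(\bZ/2M\bZ)^r$. The set $B=\{0,\dots,M-1\}^r$ has measure $2^{-r}$. If $k\leq k_0$ and $v=(M/k)C$ with $C$ primitive, then every conjugate of $kv$ has a coordinate congruent to $M$ modulo $2M$, and so moves $B$ off itself.
\end{remark}

Theorem~\ref{thm:A} is an instance of a result on products of unipotent matrices.

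\begin{mydef}
A subset of $\bZ^r$ is \emph{$Q$-coset fleeing} if it lies in no coset of a subgroup of index greater than $Q$.
\end{mydef}

\begin{mainthm}\label{thm:B}
Given positive integers $r,N,Q$ and $\epsilon>0$, there is a $k_0$ with the following property. For every system $T:\bZ^r\curvearrowright(X,\mu)$ and every $B$ with $\mu(B)>\epsilon$ there is a positive integer $k\leq k_0$ such that, if $u_1,\dots,u_N\in\SL_r(\bZ)$ are unipotent,
\[
\cS=\{u_1^{t_1}\cdots u_N^{t_N}\mid t_1,\dots,t_N\in\bZ\},
\]
and $v\in\bZ^r$ is such that $\cS v$ is $Q$-coset fleeing, then $\mu(B\cap T^{k\gamma v}B)>0$ for some $\gamma\in\cS$.
\end{mainthm}

\subsection{Uniform polynomial recurrence}

A \emph{polynomial map} of degree at most $D$ is a function $P:\bZ\to\bZ^r$ of the form
\[
P(n)=c_0+c_1n+\dots+c_Dn^D,\qquad c_i\in\bQ^r.
\]
We allow rational coefficients because they occur in the powers of a unipotent integer matrix.

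\begin{mydef}[\cite{BF}]
A polynomial map with all $c_i\in\bZ^r$ has \emph{multiplicative complexity} $Q$ if $\gcd(a\cdot c_1,\dots,a\cdot c_D,s)\leq Q$ whenever $a\in\bZ^r$ and $s\geq1$ satisfy $\gcd(a_1,\dots,a_r,s)=1$.
\end{mydef}

\begin{mainthm}[Uniform Furstenberg--S\'ark\"ozy theorem]\label{thm:C}
Given positive integers $D,Q$ and $\epsilon>0$, there is a $k_0$ with the following property. For every system $T:\bZ^r\curvearrowright(X,\mu)$ and every $B$ with $\mu(B)>\epsilon$ there is a positive integer $k\leq k_0$ such that every polynomial map $P:\bZ\to\bZ^r$ of degree at most $D$ and multiplicative complexity $Q$ satisfies
\[
\mu(B\cap T^{kP(n)}B)>0\quad\text{for arbitrarily large }n.
\]
\end{mainthm}

The difficulty is that one $k$ has to serve all $P$, whose constant terms are unrestricted. In \cite{BF}, Theorem~\ref{thm:C} is stated for ergodic systems, and Theorems~\ref{thm:B} and~\ref{thm:C} also assume that $\cS v$, respectively $P(\bZ)$, lies in no affine hyperplane. We need neither assumption.

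Everything above will follow from one inequality. Write $L(P)$ for the subgroup of $\bQ^r$ generated by the non-constant coefficients $c_1,\dots,c_D$.

\begin{mainthm}\label{thm:D}
Given $D\geq1$ and $0<\delta<1$, put $J=\lceil1/\delta\rceil$. There is a positive integer $q=q(D,\delta)$ with the following property. Let $\ell_0\mid\ell_1\mid\dots\mid\ell_J$ be positive integers, let $T:\bZ^r\curvearrowright(X,\mu)$ be a system and let $B\subset X$ be measurable. Then there is a $j\in\{0,\dots,J-1\}$ such that
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu(B\cap T^{P(n)}B)\geq\mu(B)^2-\delta
\]
for every polynomial map $P$ of degree at most $D$ with
\begin{equation}\label{eq:hyp}
P(\bZ)\subset\ell_j\bZ^r\quad\text{and}\quad\ell_{j+1}\bZ^r\subset qL(P).
\end{equation}
\end{mainthm}

The reason is that, under \eqref{eq:hyp}, a frequency can do appreciable harm only if it is annihilated by $\ell_{j+1}$ and not by $\ell_j$. For each frequency this happens for at most one $j$.

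\subsection{Comparison with earlier proofs}

The proof of Theorem~\ref{thm:C} in \cite{BF} passes repeatedly to ergodic components of finite index subactions, using the pointwise ergodic theorem, until $B$ is suitably equidistributed. It then splits off the rational Kronecker factor, and applies Weyl's equidistribution theorem to one part and Hua's bound to the other. Theorem~\ref{thm:bog} needs a second run of the iteration, and Theorems~\ref{thm:A} and~\ref{thm:forms} use irreducibility and Zariski density. Fish and Skinner \cite{FS} recast the increment in terms of spectral measures and extended Theorem~\ref{thm:bog} for product sets to higher dimensions. Their method, which is also used by Cullman and Skinner \cite{CS}, still changes the ergodic component and the spectral measure at each step. Goswami and Liu \cite{GL} have recently proved the analogue of Theorem~\ref{thm:forms} for the binary forms $xy$ and $x^2-y^2$, by a different method based on a classification of invariant measures.

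Here the measure is never changed, and the only theorem of analysis quoted, apart from Fatou's lemma, is that of Herglotz and Bochner. The techniques are classical. The spectral approach to polynomial recurrence is due to Furstenberg \cite{Fur} and to Kamae and Mend\`es France \cite{KM}. Pigeonholing over disjoint sets of frequencies was used by Bourgain \cite{Bou}, and was applied to polynomial recurrence by Lyall and Magyar \cite{LM}. Lemma~\ref{lem:weyl} is a soft form of Weyl's inequality \cite{Weyl}, proved by van der Corput's differencing \cite{vdC}. What we add is the observation that these suffice for the uniform theorems, through the formulation \eqref{eq:hyp}. The route from polynomials to unipotents to matrices, and the curves in Section~\ref{sec:bog}, are those of \cite{BF}.

\section{A polynomial exponential bound}

Write $e(t)=\exp(2\pi it)$. For a bounded complex sequence $z_n$, let
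\[
\|z_n\|=\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Nz_n\Big|.
\]
This is a seminorm, and $\|z_{n+h}-z_n\|=0$ for each fixed $h$. If $|z_n|=1$ and $H\geq2$, then replacing $z_n$ by the average of $H$ shifts and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:vdc}
\|z_n\|^2\leq\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\Big|\frac1H\sum_{h=1}^Hz_{n+h}\Big|^2\leq\frac1H+\max_{1\leq h<H}\|z_{n+h}\overline{z_n}\|,
\end{equation}
where the last step comes from expanding the square.

\begin{lemma}\label{lem:weyl}
For $D\geq0$ and $0<\delta<1$ there is a positive integer $q=q(D,\delta)$ such that, if $p(n)=a_0+a_1n+\dots+a_Dn^D$ has real coefficients and $\|e(p(n))\|>\delta$, then $qa_1,\dots,qa_D\in\bZ$.
\end{lemma}

\begin{proof}
We use induction on $D$, starting with $q(0,\delta)=1$. For $D\geq1$, put
\[
H=\lceil2/\delta^2\rceil,\qquad q'=q(D-1,\delta^2/2),\qquad q=q'\,D!\,(H!)^{D-1}.
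\]
By \eqref{eq:vdc} there is an $h$ with $1\leq h<H$ and $\|e(p(n+h)-p(n))\|>\delta^2/2$. The induction hypothesis then puts the non-constant coefficients of $p(n+h)-p(n)$ in $\frac1{q'}\bZ$. For $2\leq i\leq D$, the coefficient of $n^{i-1}$ is $iha_i$ plus an integer combination of $a_{i+1},\dots,a_D$. This is a triangular integer system in $a_2,\dots,a_D$ with determinant $D!\,h^{D-1}$, so Cramer's rule gives $qa_2,\dots,qa_D\in\bZ$.

Since $q$ divides $(n+q)^i-n^i$, it follows that $p(n+q)-p(n)\equiv qa_1\pmod 1$ for all $n$. Hence
\[
0=\|e(p(n+q))-e(p(n))\|=|e(qa_1)-1|\,\|e(p(n))\|,
\]
and so $qa_1\in\bZ$ as well.
\end{proof}

\section{Pigeonholing the spectral measure and proofs of Theorems~\ref{thm:D} and~\ref{thm:C}}

The Herglotz--Bochner theorem states that every positive definite function on $\bZ^r$ is the Fourier transform of a finite positive Borel measure on $\bT^r=\bR^r/\bZ^r$. Applied to the autocorrelation of $1_B-\mu(B)$, it gives such a measure $\sigma$ with
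\begin{equation}\label{eq:spec}
\mu(B\cap T^vB)=\mu(B)^2+\int_{\bT^r}e(\theta\cdot v)\,d\sigma(\theta)\qquad(v\in\bZ^r).
\end{equation}
Taking $v=0$ shows that $\sigma(\bT^r)=\mu(B)-\mu(B)^2\leq1/4$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Take $q$ from Lemma~\ref{lem:weyl}. The sets $K_j=\{\theta\in\bT^r\mid\ell_j\theta=0\}$ increase with $j$, so the $J$ sets $K_{j+1}\setminus K_j$ are disjoint. Choose $j$ with
\[
\sigma(K_{j+1}\setminus K_j)\leq\frac1{4J}\leq\frac\delta4.
\]
Now let $P$ be any polynomial map of degree at most $D$ satisfying \eqref{eq:hyp}, and set
\[
A_N(\theta)=\frac1N\sum_{n=1}^Ne(\theta\cdot P(n)).
\]
If $\theta\in K_j$, then $A_N(\theta)=1$, because $P(\bZ)\subset\ell_j\bZ^r$. If $\theta\notin K_{j+1}$, then $\limsup_N|A_N(\theta)|\leq\delta$. For otherwise, representing $\theta$ by a vector in $\bR^r$ and applying Lemma~\ref{lem:weyl} to $\theta\cdot P(n)$, we would have $\theta\cdot w\in\bZ$ for all $w\in qL(P)\supset\ell_{j+1}\bZ^r$, that is, $\theta\in K_{j+1}$. Since $|A_N|\leq1$ everywhere, we conclude that
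\[
\liminf_{N\to\infty}\re A_N\geq-\delta-1_{K_{j+1}\setminus K_j}\quad\text{on }\bT^r.
\]
By \eqref{eq:spec} and Fatou's lemma,
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu(B\cap T^{P(n)}B)
=\mu(B)^2+\liminf_{N\to\infty}\int\re A_N\,d\sigma
\geq\mu(B)^2-\frac\delta4-\frac\delta4.\qedhere
\]
\end{proof}

From now on we assume $\epsilon<1$, as otherwise there is nothing to prove.

\begin{cor}\label{cor:m}
Given positive integers $D,m$ and $\epsilon>0$, there is a $k_0$ with the following property. For every system and every $B$ with $\mu(B)>\epsilon$ there is a positive integer $k\leq k_0$ such that $\mu(B\cap T^{kP(n)}B)>0$ for arbitrarily large $n$, whenever $P$ is a polynomial map of degree at most $D$ with $m\bZ^r\subset L(P)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:D} with $\delta=\epsilon^2$ and $\ell_i=(qm)^i$, and let $k=\ell_j\leq(qm)^J$. The map $kP$ takes values in $\ell_j\bZ^r$, and $qL(kP)=qkL(P)\supset\ell_{j+1}\bZ^r$. So the averages of $\mu(B\cap T^{kP(n)}B)$ have lower limit at least $\mu(B)^2-\epsilon^2>0$.
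\end{proof}

The hypotheses of Theorems~\ref{thm:B} and~\ref{thm:C} both reduce to this one by the next observation.

\begin{lemma}\label{lem:cyclic}
Let $W\leq\bZ^r$. If every finite cyclic quotient of $\bZ^r/W$ has order at most $Q$, then $Q!\,\bZ^r\subset W$.
\end{lemma}

\begin{proof}
The group $\bZ^r/W$ is a direct sum of cyclic groups. No summand is infinite, since $\bZ$ has arbitrarily large finite quotients, and so each has order at most $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $P$ have multiplicative complexity $Q$. A surjective homomorphism $\bZ^r\to\bZ/s\bZ$ has the form $x\mapsto a\cdot x$ with $\gcd(a_1,\dots,a_r,s)=1$. If it vanishes on $L(P)$, then $s=\gcd(a\cdot c_1,\dots,a\cdot c_D,s)\leq Q$. Thus $Q!\,\bZ^r\subset L(P)$ by Lemma~\ref{lem:cyclic}, and Corollary~\ref{cor:m} applies with $m=Q!$.
\end{proof}

\begin{remark}
The proof is effective. It gives $k_0=(Q!\,q(D,\epsilon^2))^{\lceil\epsilon^{-2}\rceil}$, with $q$ defined by the recursion in Lemma~\ref{lem:weyl}. For large $D$, Hua's bound would give a smaller value of $q$; we have made no attempt to optimise it.
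\end{remark}

\section{From unipotent matrices to polynomial maps (proof of Theorem~\ref{thm:B})}

We use the same kind of substitution as \cite{BF}. Only the group generated by the coefficients has to be tracked.

\begin{prop}\label{prop:unip}
Let $u_1,\dots,u_N\in\SL_r(\bZ)$ be unipotent, let $\cS$ be as in Theorem~\ref{thm:B}, and let $v\in\bZ^r$. There is a polynomial map $P$ of degree at most $r^N$ with $P(\bZ)\subset\cS v\subset v+L(P)$.
\end{prop}

\begin{proof}
A unipotent $u$ satisfies $u^t=\sum_{i=0}^{r-1}\binom ti(u-I)^i$ for all $t\in\bZ$. Therefore
\begin{equation}\label{eq:multi}
u_1^{t_1}\cdots u_N^{t_N}v=v+\sum_{\alpha}t_1^{\alpha_1}\cdots t_N^{\alpha_N}c_\alpha
\end{equation}
for some $c_\alpha\in\bQ^r$, where $\alpha$ runs over the non-zero elements of $\{0,\dots,r-1\}^N$. Define $P(n)$ by substituting $t_i=n^{r^{i-1}}$. By uniqueness of expansions in base $r$, different $\alpha$ give different positive powers of $n$, all with exponent less than $r^N$. So $L(P)$ contains every $c_\alpha$, and \eqref{eq:multi} shows that $\cS v\subset v+L(P)$.
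\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $k_0$ and $k$ from Corollary~\ref{cor:m} with $D=r^N$ and $m=Q!$. Suppose that $\cS v$ is $Q$-coset fleeing, and let $W$ be the group generated by $\cS v-v$. A subgroup containing $W$ has a coset containing $\cS v$, so its index is at most $Q$. By Lemma~\ref{lem:cyclic} and Proposition~\ref{prop:unip}, we have $Q!\,\bZ^r\subset W\subset L(P)$. Hence $\mu(B\cap T^{kP(n)}B)>0$ for some $n$, and $P(n)\in\cS v$.
\end{proof}

\section{Conjugacy classes of matrices and the proof of Theorem~\ref{thm:A}}

Let $\Lambda=\mathfrak{sl}_d(\bZ)$ and $r=d^2-1$. Write $\Ad_\gamma Y=\gamma Y\gamma^{-1}$, and let $E_{ij}$ be the matrix units. We call $I\pm E_{ij}$, for $i\neq j$, an \emph{elementary matrix}; these generate $\SL_d(\bZ)$. If $u$ is elementary then $\Ad_u$ is unipotent on $\Lambda$, being the restriction of a product of two commuting unipotent maps, namely left multiplication by $u$ and right multiplication by $u^{-1}$. Theorem~\ref{thm:A} therefore follows from Theorem~\ref{thm:B} and the next proposition.

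\begin{prop}
There are elementary matrices $u_1,\dots,u_N$, depending only on $d$, such that for every primitive $C\in\Lambda$ the set
\[
O(C)=\{\Ad_{u_1}^{t_1}\cdots\Ad_{u_N}^{t_N}C\mid t_1,\dots,t_N\in\bZ\}
\]
is $(2d)^r$-coset fleeing in $\Lambda$.
\end{prop}

\begin{proof}
The conjugates of $E_{12}$ under $\SL_d(\bZ)$ generate $\Lambda$. Indeed, for $i\neq j$ a signed permutation matrix of determinant $1$ conjugates $E_{12}$ to $\pm E_{ij}$, and $I+E_{ji}$ conjugates $E_{ij}$ to $E_{ij}-E_{ji}+E_{jj}-E_{ii}$. Fix a finite set $G\subset\SL_d(\bZ)$ such that the matrices $\Ad_gE_{12}$, $g\in G$, generate $\Lambda$.

Put $u=I+E_{12}$. Write each of the finitely many matrices $\gamma=gu^th^{-1}$, with $g,h\in G$ and $t\in\{-1,0,1\}$, as a word in elementary matrices, and concatenate the words to form the list $u_1,\dots,u_N$. Taking exponents $1$ on one word and $0$ elsewhere shows that $\Ad_\gamma C\in O(C)$ for each such $\gamma$.

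Since $E_{12}^2=0$, every $Y\in\Lambda$ satisfies
\[
\Ad_uY+\Ad_{u^{-1}}Y-2Y=-2E_{12}YE_{12}=-2\tr(E_{12}Y)\,E_{12}.
\]
Taking $Y=\Ad_{h^{-1}}C$ and applying $\Ad_g$, we get
\[
\Ad_{guh^{-1}}C+\Ad_{gu^{-1}h^{-1}}C-2\Ad_{gh^{-1}}C=-2\tr\big((\Ad_hE_{12})C\big)\,\Ad_gE_{12}.
\]
Suppose that $O(C)$ lies in a coset of a subgroup $W\leq\Lambda$. Then the left side belongs to $W$ for all $g,h\in G$. By bilinearity, $2\tr(YC)Z\in W$ for all $Y,Z\in\Lambda$. As $C$ is primitive, some integer matrix $M$ has $\tr(MC)=1$, and then $Y=dM-\tr(M)I$ lies in $\Lambda$ and has $\tr(YC)=d$. Thus $2d\Lambda\subset W$, and $W$ has index at most $(2d)^r$.
\end{proof}

\section{The two quadratic forms and the proof of Theorem~\ref{thm:forms}}

Write $F_1=xy-z^2$ and $F_2=x^2-y^2-z^2$. Identify $\bZ^3$ with $\mathfrak{sl}_2(\bZ)$ by
\[
(x,y,z)\longmapsto\begin{pmatrix}z&-y\\x&-z\end{pmatrix},
\]
so that $F_1$ becomes the determinant. Let $k_0$ be given by Theorem~\ref{thm:A} for $d=2$ and the given $\epsilon$. Let $d^*(E)>\epsilon$, and take $T$ and $B$ as in \eqref{eq:corr}.

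For each $m\in\bZ$ the vector $(1,m,0)$ is primitive and has determinant $m$. So there is a $k\leq k_0$ such that every $m$ equals $F_1(w)$ for some $w\in\bZ^3$ with $kw\in E-E$. This shows that $k^2\bZ\subset F_1(E-E)$.

The linear map $\phi(x,y,z)=(x+y,x-y,2z)$ satisfies $F_2\circ\phi=4F_1$. The same argument, applied to the system $w\mapsto T^{\phi(w)}$, gives a $k'\leq k_0$ such that every $m$ equals $F_1(w)$ for some $w$ with $k'\phi(w)\in E-E$. This shows that $4k'^2\bZ\subset F_2(E-E)$. Theorem~\ref{thm:forms} thus holds for both forms with the integer $4(k_0!)^2$. \qed

\section{The polynomial Bogolyubov theorem (proof of Theorem~\ref{thm:bog})}\label{sec:bog}

Write $R(n)=b_1n+\dots+b_Dn^D$ with $D\geq2$ and $b_D\neq0$. Let $d^*(E)>\epsilon$, and take $T$ and $B$ as in \eqref{eq:corr}. Apply Theorem~\ref{thm:D} with $\delta=\epsilon^2$ to the chain
\[
\ell_0=1,\qquad\ell_{i+1}=q\,|b_D|\,\ell_i^D,
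\]
and let $k=\ell_j$. Then $k\leq\ell_J$, a bound depending only on $\epsilon$, $D$ and $b_D$. For $c\in\bZ$, the map
\[
P(n)=(kc-R(kn),\,kn)
\]
takes values in $k\bZ^2$. Its coefficients of $n^D$ and of $n$ are $(-b_Dk^D,0)$ and $(-b_1k,k)$, and these two vectors generate a group containing $b_Dk^D\bZ^2$. Hence $\ell_{j+1}\bZ^2\subset qL(P)$, and \eqref{eq:hyp} holds. As $\mu(B)^2>\delta$, some value $(x,y)=P(n)$ lies in $E-E$, and it satisfies $x+R(y)=kc$. \qed

\end{document}
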